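\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\OO{\mathcal{O}}
\def\Fil{\mathcal{F}}
\def\res{\operatorname{res}}
\def\coker{\operatorname{coker}}
\def\prim{\mathrm{prim}}

\begin{document}

\begin{center}
{\LARGE\bf Smooth Hodge loci and algebraicity\\[2mm] of Hodge cycles on hypersurfaces}
\footnote{Math. classification: 14C25, 14C30, 14D07, 13H10.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

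\begin{abstract}
The periods of a Hodge cycle $\lambda$ on a smooth hypersurface of even dimension $n$ and degree $d$ define an Artinian Gorenstein ideal $J^\lambda$. Suppose that the Hodge locus of $\lambda$ is smooth and that $J^\lambda$ is generated in degrees at most $\frac n2(d-2)-2$. We prove the Hodge conjecture for $\lambda$ when $J^\lambda$ contains enough forms of degree less than $\frac{2d}{3}$. On fourfolds, two coprime ones suffice. For $(n-2)(d-2)\ge 6$ we show that $\lambda$ is proportional to the primitive class of a complete intersection cycle if and only if its Hodge locus is smooth and $J^\lambda$ is a complete intersection. We also prove a conjecture of Movasati on linear forms in $J^\lambda$ at the general point of every smooth Hodge locus, for $n,d\ge4$. The main tool is a polynomial normal form for smooth Hodge loci.
\end{abstract}

\section{Introduction}
\label{intro}
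Periods attach a commutative ring to every Hodge cycle of a smooth hypersurface. The construction comes from the infinitesimal variations of Hodge structure \cite{CGGH}. It was used by Voisin \cite{Vo88,Vo89} to describe the largest components of the Noether--Lefschetz locus, a problem treated also by Green \cite{Gr88,Gr89}. For a complete intersection cycle the periods were computed by Villaflor, in projective space \cite{Vi22} and then in toric varieties \cite{Vi24}, and the equations of the cycle can be read in the ring. The Hodge conjecture asks us to travel in the opposite direction, from the periods to a cycle.

Little is known about this in dimension greater than two. The reconstruction method of Movasati and Sert\"oz \cite{MS} recovers subvarieties from their periods, and the variational theorems of Dan \cite{Dan} and Kloosterman \cite{Kl} deform complete intersection cycles, but both need a cycle to begin with. Otwinowska \cite{Ot} proved algebraicity with no such assumption, for Hodge loci of codimension $O(d^{n/2})$ when the degree $d$ is very large. The recent proof of the Hodge conjecture for abelian varieties with complex multiplication \cite{CM} applies to very special hypersurfaces such as the Fermat ones. Moreover the ring alone can mislead. Duque Franco and Villaflor \cite{DV1,DV2} found \emph{fake linear cycles}, whose ring looks like that of a linear subspace although they do not come from one. Outside a few low degrees, the Hodge loci of their examples are not smooth. Movasati \cite{Mo22,Mo25} conjectured that when the Hodge locus is smooth, the linear relations of the ring do cut out a support of the cycle. In this article we use smoothness of the Hodge locus to produce algebraic cycles, with no bound on the codimension of the locus and no asymptotic condition on $d$.

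Let $n=2k\ge 4$, $d\ge 3$ and $S:=\C[x_0,\ldots,x_{n+1}]$. Let $X=\{F=0\}\subseteq\PP^{n+1}$ be a smooth hypersurface of degree $d$, with hyperplane class $h$, and let $\lambda\in H^n(X,\Q)\cap H^{k,k}(X)$ be a Hodge cycle with $\lambda_\prim\neq0$. Its \emph{Hodge locus} $V_\lambda$ is the germ at $F$ of the analytic subspace of $S_d$ along which $\lambda$ stays of type $(k,k)$. It may be non-reduced, and when we call it smooth we mean smooth as an analytic space. Put
$$
\sigma:=(k+1)(d-2),\qquad \mu:=\sigma-d=k(d-2)-2 .
$$
The periods of $\lambda$ define an Artinian Gorenstein ideal $J^\lambda\subseteq S$ of socle degree $\sigma$ (see Definition \ref{defJ}). We will work under the condition
\begin{equation}
\label{star}
V_\lambda\text{ is smooth, and }J^\lambda\text{ is generated in degrees}\le\mu.\tag{$*$}
\end{equation}
Denote by $Z_e\subseteq X$ the set of common zeros in $X$ of the forms in $J^\lambda_e$, and set $\dim\varnothing=-1$. Our main result is the following case of the Hodge conjecture.

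\begin{thm}
\label{mainthm}
Suppose that $\lambda$ satisfies \eqref{star}, and that
$$
\dim Z_a+\dim Z_b\le n+2
$$
for some integers $0\le a\le b$ with $a+b<d$ and $3b<2d$. Then $\lambda$ is a rational combination of classes of algebraic subvarieties of $X$.
\end{thm}

\begin{cor}
\label{corfour}
Let $n=4$. Suppose that $V_\lambda$ is smooth and that $J^\lambda$ is generated in degrees $\le 2d-6$. If $J^\lambda$ contains a non-zero form of degree less than $\frac d2$, or two coprime forms of degrees less than $\frac{2d}{3}$, then $\lambda$ is algebraic.
\end{cor}

The Hodge loci covered by these statements can have codimension of order $d^{n+1}$, which is the order of $\dim S_d$ (see Remark \ref{rmkpf}). Our second result is a converse to the computation of \cite{Vi22}. It recognizes complete intersection cycles of all multidegrees among Hodge cycles.

\begin{thm}
\label{thm2}
Suppose that $(n-2)(d-2)\ge 6$. The following are equivalent:
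\begin{itemize}
\item[(i)] $V_\lambda$ is smooth and $J^\lambda$ is generated by $n+2$ forms;
\item[(ii)] $\lambda_\prim=c\,[Z]_\prim$ for some $c\in\Q$ and some $k$-dimensional complete intersection $Z=\{g_1=\cdots=g_{k+1}=0\}\subseteq\PP^{n+1}$ contained in $X$.
\end{itemize}
\end{thm}

Thus every fake complete intersection cycle, whatever its origin, has a singular or non-reduced Hodge locus. The numerical hypothesis leaves out only $(n,d)=(4,3),(4,4),(6,3)$. Some hypothesis is needed, since the fake linear cycles of the Fermat cubic fourfold \cite{DV1} satisfy (i).

The third result concerns the conjecture of Movasati mentioned above \cite[Conjecture 11]{Mo22}, \cite[Conjecture 5.5]{Mo25}. It predicts that if $V_\lambda$ is smooth and $g\in J^\lambda$ is a non-zero linear form, then $\lambda$ is supported on $X\cap\{g=0\}$.

\begin{thm}
\label{thm3}
Assume one of the following:
\begin{itemize}
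\item[(a)] $\lambda$ satisfies \eqref{star} and $e<\frac d2$;
\item[(b)] $V_\lambda$ is smooth, $e=1$, $d\ge 4$, and $\dim J^\lambda_1$ is constant along $V_\lambda$.
\end{itemize}
Then $\lambda-c\,h^k$ vanishes on $X\setminus Z_e$ for some $c\in\Q$.
\end{thm}

The last condition in (b) holds at a general point of $V_\lambda$. So for $d\ge4$ the conjecture is true, with rational coefficients, at the general point of every smooth Hodge locus. Apart from this case (b), all our results rest on the following normal form.

\begin{thm}
\label{thm4}
Suppose that $\lambda$ satisfies \eqref{star}. Let $P_1,\ldots,P_r\in J^\lambda$ be forms of degrees $e_i<d$, and let $u_i$ be a new variable of weight $w_i:=d-e_i$. There is a weighted homogeneous polynomial of degree $d$
\begin{equation}
\label{eqPhi}
\Phi(x,u)=F+\sum_{i=1}^ru_iP_i+(\text{terms of order}\ge2\text{ in }u)\ \in S[u_1,\ldots,u_r]
\end{equation}
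such that $\Phi(x,s_1(x),\ldots,s_r(x))\in V_\lambda$ for all forms $s_i\in S_{w_i}$ close to zero. In particular, if $J^\lambda$ is generated in degrees less than $d$, then the Zariski closure of $V_\lambda$ is unirational.
\end{thm}

Let us indicate how Theorem \ref{mainthm} follows. We show that $\lambda$ extends to the smooth locus of the higher dimensional hypersurface $\{\Phi=0\}$. If all $e_i<\frac{2d}3$, the weights force $\Phi$ to be at most quadratic in $u$. Then $\{\Phi=0\}$ is fibred in affine quadrics over $\PP^{n+1}$, and the cycles are swept out by linear spaces contained in these quadrics.

Several ideas come from earlier work. Linear systems inside a Hodge locus were obtained from the low degree part of $J^\lambda$ in \cite{Vo89,Ot}. This is the case in which $\Phi$ is linear in $u$, and the monodromy of such systems is studied in \cite{OS}. The quadratic terms of $\Phi$ are closely related to Maclean's second order invariant \cite{Ma}, which is the tool used in \cite{DV1,DV2} to detect non-smoothness. What we add is the integration to all orders and the passage to non-linear $\Phi$.

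We should also say what is not proved here. We do not know how to remove the bound on the generators from \eqref{star}, except in Theorem \ref{thm3}(b). Accordingly we do not settle Movasati's conjecture at the special points where this bound fails and $\dim J^\lambda_1$ jumps. The method gives nothing for Hodge loci that are everywhere non-reduced.

The plan is the following. In \S\ref{sec2} we describe $V_\lambda$ and $J^\lambda$ by periods. In \S\ref{sec3} we prove Theorem \ref{thm4}, and in \S\ref{sec4} a variant for linear forms. In \S\ref{sec5} we use the Radon transform to extend $\lambda$ to $\{\Phi=0\}$. Fibrations in affine quadrics are treated in \S\ref{sec6}, and the remaining theorems are deduced in \S\ref{sec7}.

\bigskip
\noindent\textbf{Conventions and notations.} Besides the symbols introduced above, we use the following ones.
\begin{itemize}
\item $\PP:=\PP^{n+1}$, $\partial_l:=\frac{\partial}{\partial x_l}$, and $\Omega$ is the standard generator of $H^0(\PP,\Omega_\PP^{n+1}(n+2))$.
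\item $J(F):=\langle\partial_0F,\ldots,\partial_{n+1}F\rangle$ is the Jacobian ideal, and $R^\lambda:=S/J^\lambda$.
\item $\Fil^\bullet$ and $W_\bullet$ are the Hodge and weight filtrations. Cohomology has rational coefficients unless stated otherwise, and Tate twists are omitted.
\item Given $\Phi$ as in \eqref{eqPhi}, we put $U:=\bigoplus_iS_{w_i}$, and for $s\in U$ we put $F_s:=\Phi(x,s(x))\in S_d$ and $X_s:=\{F_s=0\}$.
\end{itemize}

\section{The ideal of a Hodge cycle}
\label{sec2}
In this section we collect the facts about periods that we need. For $F'\in S_d$ near $F$ we keep the letter $\lambda$ for the parallel transport of $\lambda$ to $X'=\{F'=0\}$. For $j\ge1$ and $A\in S_{jd-n-2}$ set
$$
\Pi_j(A;F'):=\int_{X'}\lambda\cup\res\left(\frac{A\Omega}{F'^j}\right),\qquad \Pi_j(A):=\Pi_j(A;F).
$$
By Griffiths \cite{Gri}, the residues with pole order $j$ span $\Fil^{n+1-j}H^n(X',\C)_\prim$, and such a residue lies in $\Fil^{n+2-j}$ if and only if $A\in J(F')$. Differentiation in the direction $H\in S_d$ and reduction of the pole order give
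\begin{align}
D_H\Pi_j(A;F')&=-j\,\Pi_{j+1}(AH;F'),\label{eqder}\\
j\,\Pi_{j+1}(B\,\partial_lF)&=\Pi_j(\partial_lB)\qquad\text{for }B\in S_{jd-n-1}.\label{eqparts}
\end{align}
A rational class is of type $(k,k)$ exactly when it is orthogonal to $\Fil^{k+1}$. The ideal of $V_\lambda$ is therefore generated by the holomorphic functions
$$
p_A:=\Pi_k(A;\,\cdot\,),\qquad A\in S_\mu .
$$

\begin{dfn}
\label{defJ}
Let $\ell:S_\sigma\to\C$ be the linear form $\ell(A):=\Pi_{k+1}(A)$, which is non-zero because $\lambda_\prim\ne0$. The \emph{ideal of $\lambda$} is given by
$$
J^\lambda_e:=\{P\in S_e:\ \ell(P\cdot S_{\sigma-e})=0\}.
$$
\end{dfn}

By construction $J^\lambda_e=S_e$ for $e>\sigma$, and $\ell$ induces perfect pairings $R^\lambda_e\times R^\lambda_{\sigma-e}\to\C$. Formula \eqref{eqparts} with $j=k$ shows that $J(F)\subseteq J^\lambda$. Formula \eqref{eqder} gives
\begin{equation}
\label{eqtan}
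D_Hp_A(F)=-k\,\ell(AH),\qquad\text{and so}\qquad T_FV_\lambda=J^\lambda_d .
\end{equation}
The same applies at each $F'\in V_\lambda$, where we denote the ideal by $J^\lambda(F')$. Smoothness will enter through the next observation.

\begin{lemma}
\label{lemsmooth}
Suppose that $V_\lambda$ is smooth. Let $\mathcal I$ be its ideal in the ring of holomorphic germs at $F\in S_d$, and let $\mathfrak m$ be the maximal ideal. Then $p_A\in\mathfrak m\mathcal I$ for all $A\in J^\lambda_\mu$.
\end{lemma}

\begin{proof}
By \eqref{eqtan} we have $p_A\in\mathcal I\cap\mathfrak m^2$. Since $\mathcal I$ is generated by part of a system of coordinates, $\mathcal I\cap\mathfrak m^2=\mathfrak m\mathcal I$.
\end{proof}

\section{Normal form of a smooth Hodge locus}
\label{sec3}
In this section we construct the polynomial $\Phi$ order by order. The point is that a higher derivative of a period depends on the directions of differentiation only through their product in $S$.

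\begin{dfn}
We say that a weighted homogeneous polynomial $\Phi$ as in \eqref{eqPhi} is \emph{adapted to $\lambda$} if $F_s\in V_\lambda$ for all $s\in U$ near $0$.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{thm4}]
We construct weighted homogeneous polynomials $\Phi_N$ of degree $d$, for $N\ge1$, such that the corresponding forms $F_s=\Phi_N(x,s(x))$ satisfy
\begin{equation}
\label{eqind}
p_A(F_s)=O(|s|^{N+1})\qquad\text{for all }A\in S_\mu .
\end{equation}
By \eqref{eqtan} we can take $\Phi_1:=F+\sum u_iP_i$.

Suppose that $\Phi_N$ is given. Fix a monomial $u^\alpha=u_{i_0}\cdots u_{i_N}$ of order $N+1$, and let $w$ be its weight. Choose $t_j\in S_{w_{i_j}}$, regarded as a vector in the summand of $U$ with index $i_j$, and put
$$
o_\alpha(A;t_0,\ldots,t_N):=D_{t_0}\cdots D_{t_N}\big(p_A(F_s)\big)\big|_{s=0}.
$$
For a non-empty subset $K\subseteq\{0,\ldots,N\}$, the derivative of $F_s$ at $0$ along the vectors $t_j$, $j\in K$, is $\Phi_K\prod_{j\in K}t_j$. Here $\Phi_K\in S$ is the derivative of $\Phi_N$ with respect to the variables $u_{i_j}$, $j\in K$, at $u=0$. By the chain rule and \eqref{eqder}, $o_\alpha$ is a sum over the partitions $K_1\sqcup\cdots\sqcup K_m$ of $\{0,\ldots,N\}$ of the terms
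$$
(-1)^mk(k+1)\cdots(k+m-1)\ \Pi_{k+m}\big(A\,t_0\cdots t_N\,\Phi_{K_1}\cdots\Phi_{K_m}\big).
$$
Hence there is a linear form $y_\alpha$ on $S_{\mu+w}$ with
$$
o_\alpha(A;t_0,\ldots,t_N)=y_\alpha(A\,t_0\cdots t_N).
$$

If $A\in J^\lambda_\mu$, then Lemma \ref{lemsmooth} and \eqref{eqind} give $p_A(F_s)=O(|s|^{N+2})$. So $y_\alpha$ vanishes on $J^\lambda_\mu\cdot S_w$, which equals $J^\lambda_{\mu+w}$ by \eqref{star}. By the duality of $R^\lambda$ there is a form $Q_\alpha$ of degree $\sigma-\mu-w=d-w$ such that
$$
y_\alpha(B)=\ell(Q_\alpha B)\qquad\text{for all }B\in S_{\mu+w}.
$$
When $w>d$ this says that $y_\alpha=0$ and $Q_\alpha=0$. Define
$$
\Phi_{N+1}:=\Phi_N+\frac1k\sum_{|\alpha|=N+1}Q_\alpha\frac{u^\alpha}{\alpha!}.
$$
The new terms do not affect the derivatives of $p_A(F_s)$ at $0$ of order $\le N$. By \eqref{eqtan} they add $-\ell(Q_\alpha A\,t_0\cdots t_N)$ to $o_\alpha$, and so they cancel it. This proves \eqref{eqind} for $N+1$.

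A monomial of order greater than $d$ has weight greater than $d$, so $\Phi_N=\Phi_d$ for all $N\ge d$. For $\Phi:=\Phi_d$ the holomorphic functions $p_A(F_s)$ vanish to infinite order at $0$. Hence they are zero, and $\Phi$ is adapted to $\lambda$.

Finally, if the $P_i$ generate $J^\lambda$, the differential at $0$ of the polynomial map $s\mapsto F_s$ has image $J^\lambda_d=T_FV_\lambda$. The map then covers the smooth germ $V_\lambda$, and so it dominates its Zariski closure.
\end{proof}

The quadratic part of $\Phi$ satisfies an identity that we will need for Theorem \ref{thm2}.

\begin{prop}
\label{propq}
Let $\Phi$ be adapted to $\lambda$, and suppose that $P_1,\ldots,P_r$ generate $J^\lambda$. Put $q_{ij}:=\frac{\partial^2\Phi}{\partial u_i\partial u_j}(x,0)\in S_{e_i+e_j-d}$, and write $\partial_lF=\sum_iM_{li}P_i$ with $M_{li}\in S_{w_i-1}$. Then
\begin{equation}
\label{eqq}
\partial_lP_j\equiv\sum_iM_{li}\,q_{ij}\pmod{J^\lambda}.
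\end{equation}
\end{prop}

\begin{proof}
The second derivatives of $p_A(F_s)$ at $s=0$ vanish. By \eqref{eqder} this means that
$$
(k+1)\,\Pi_{k+2}(BP_iP_j)=\ell(B\,q_{ij})\qquad\text{for all }B\in S_{\mu+w_i+w_j}.
$$
Let $A\in S_{\sigma+1-e_j}$. Take $B=AM_{li}$, sum over $i$ and use \eqref{eqparts} to get
$$
\ell\Big(A\sum_iM_{li}q_{ij}\Big)=(k+1)\,\Pi_{k+2}(AP_j\,\partial_lF)=\ell\big(\partial_l(AP_j)\big)=\ell(A\,\partial_lP_j).
$$
The last equality holds because $P_j\in J^\lambda$. Since $A$ is arbitrary, \eqref{eqq} follows.
\end{proof}

\section{Linear forms}
\label{sec4}
In this section we show that for linear forms, at a general point of $V_\lambda$, no bound on the generators is needed. We use the following result of \cite{Gr88}.

\begin{thm}[Green]
\label{thmgreen}
If $\Lambda\subseteq S_e$ is a base point free subspace of codimension $c$, then $\Lambda\cdot S_m=S_{e+m}$ for all $m\ge c$.
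\end{thm}

\begin{prop}
\label{proplin}
Suppose that $d\ge4$, that $V_\lambda$ is smooth and that $\dim J^\lambda_1(F')$ is constant for $F'\in V_\lambda$. If $P_1,\ldots,P_r$ is a basis of $J^\lambda_1$, then $\Phi=F+\sum u_iP_i$ is adapted to $\lambda$.
\end{prop}

\begin{proof}
The spaces $J_1^\lambda(F')$ form a holomorphic vector bundle on $V_\lambda$. We claim that if $\gamma$ is a section of it, $g\in J_1^\lambda(F')$ and $t\in S_{d-1}$, then the derivative $\dot\gamma$ of $\gamma$ along the tangent vector $gt\in T_{F'}V_\lambda$ lies in $J_1^\lambda(F')$. The argument is the same at all points, so we take $F'=F$.

Consider the linear form $y(B):=(k+1)\Pi_{k+2}(B\,g\,\gamma(F))$ on $S_{\sigma+d-2}$. Differentiating the identity $\Pi_{k+1}(A\gamma(F');F')=0$ along $gt$ we get
\begin{equation}
\label{eqy}
y(tA)=\ell(\dot\gamma A)\qquad\text{for all }A\in S_{\sigma-1}.
\end{equation}
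Let $\Lambda:=\{t\in S_{d-1}:\ y(t\cdot S_{\sigma-1})=0\}$. By \eqref{eqy}, $\Lambda$ is the kernel of the linear map $S_{d-1}\to R^\lambda_1$ sending $t$ to $\dot\gamma$. We may assume $g\neq0$, and then $\Lambda$ has codimension at most $n+1$. Equation \eqref{eqy} also shows that $y$ vanishes on $J^\lambda_{\sigma-1}\cdot S_{d-1}$. Since $\sigma\ge d$, this space contains $\partial_lF\cdot S_{\sigma-1}$. So $\partial_lF\in\Lambda$ for all $l$, and $\Lambda$ is base point free. As $d\ge4$ we have $\sigma-1\ge n+1$, and Theorem \ref{thmgreen} gives $y=0$. The claim follows from \eqref{eqy}.

Now fix a complement $C$ of $J_1^\lambda$ in $S_1$, and let $\gamma_i$ be the section with $\gamma_i(F')-P_i\in C$. For $s\in U$, the vector field $\sum_is_i\gamma_i$ is tangent to $V_\lambda$. The derivative of $\gamma_j$ along it lies in $C\cap J_1^\lambda(F')=0$. Its integral curve through $F$ is therefore the straight line with direction $\sum s_iP_i$. So the functions $p_A(F_s)$ vanish on all lines through $0\in U$, and hence near $0$.
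\end{proof}

\section{Monodromy}
\label{sec5}
In this section $\Phi$ is adapted to $\lambda$, and we assume that all $P_i$ are non-zero of degree $e_i\le d-2$. Let $U^\circ\subseteq U$ be the Zariski open set where $X_s$ is smooth. We will show that $\lambda$ is invariant under $\pi_1(U^\circ,0)$. Since nothing is known about the singularities of $\{\Phi=0\}$, we replace Picard--Lefschetz theory by the Radon transform. For the next theorem see \cite[\S5]{Br} or \cite[Chapter IV]{KW}.

\begin{thm}[Brylinski]
\label{thmradon}
Let $p_1,p_2$ be the projections of the incidence variety to $\PP^M$ and to the dual space $\check\PP^M$, with $M\ge2$. The functor $K\mapsto{}^p\mathcal H^0(Rp_{2*}p_1^*K[M-1])$ induces an equivalence between the categories of perverse sheaves on $\PP^M$ and on $\check\PP^M$, both taken modulo the constant ones.
\end{thm}

\begin{lemma}
\label{lemone}
Let $\Psi(x,u)$ be weighted homogeneous of degree $d$, where $u$ is a single variable of weight $2\le w<d$. Suppose that for general $t\in S_w$ the hypersurface $X_t=\{\Psi(x,t(x))=0\}$ is smooth and $\frac{\partial\Psi}{\partial u}(x,t(x))\ne0$. Then in the local system $\mathbb H$ with fibres $H^n(X_t,\C)$, every class with finite monodromy orbit is invariant.
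\end{lemma}

\begin{proof}
Embed the weighted projective space $\PP(1,\ldots,1,w)$ in some $\PP^M$ by the forms of degree $w$, and let $\Sigma$ be the image of $\{\Psi=0\}$. It is irreducible, because a factorization of $\Psi$ would give one of $\Psi(x,t(x))$. A general hyperplane has equation $u=t(x)$ and cuts $\Sigma$ in $X_t$. In particular $\Sigma$ is smooth along $X_t$. So the transform of the intersection complex of $\Sigma$ restricts to $\mathbb H[M]$ on a dense open set. The intersection complex is simple, and Theorem \ref{thmradon} shows that $\mathbb H$ has at most one non-constant composition factor. Since $\mathbb H$ is semisimple \cite[\S4.2]{De}, it is the sum of a constant local system and of a local system $\mathbb H'$ that is irreducible or zero.

The monodromy of $\mathbb H$ is infinite. Otherwise the Hodge filtration would be flat, by the theorem of the fixed part \cite[\S4.1]{De}. Put $G:=\Psi(x,t(x))$ and $P:=\frac{\partial\Psi}{\partial u}(x,t(x))$ for general $t$. Differentiating the residues with pole order $k$, flatness of $\Fil^{k+1}$ would give $P\cdot S_{w+\mu}\subseteq J(G)_\sigma$. The ring $S/J(G)$ is Gorenstein of socle degree $2\sigma$, so this forces $P\in J(G)$. That is impossible, as $P$ is non-zero of degree $d-w<d-1$.

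Hence $\mathbb H'$ is irreducible with infinite monodromy. The classes with finite orbit form a local subsystem with finite monodromy, which must project to zero in $\mathbb H'$.
\end{proof}

\begin{prop}
\label{propinv}
The class $\lambda$ is invariant under $\pi_1(U^\circ,0)$.
\end{prop}

\begin{proof}
The class $\lambda$ is of type $(k,k)$ near $0$, so by analytic continuation all its transports along paths of $U^\circ$ are of type $(k,k)$. In a given fibre their primitive parts lie in a lattice and have the same self-intersection. By the Hodge--Riemann relations they are finite in number.

The group $\pi_1(U^\circ,0)$ is generated by conjugates of meridians around the irreducible components of the hypersurface $U\setminus U^\circ$. Let $D$ be such a component, and choose $i$ so that its equation involves $s_i$. Then $D$ dominates $\bigoplus_{j\ne i}S_{w_j}$, and the affine subspace through a general point of $D$ along which only $s_i$ varies is transversal to $D$ at that point. So this subspace contains a meridian of $D$. The form $\frac{\partial\Phi}{\partial u_i}(x,s(x))$ is non-zero at its general point, since this form equals $P_i$ for $s=0$. Lemma \ref{lemone} applies to the subspace, and shows that the meridian fixes every transport of $\lambda$.
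\end{proof}

Let $\pi:\E\to\PP$ be the total space of the vector bundle $\bigoplus_i\OO_\PP(w_i)$, and let
$$
Y:=\{\Phi=0\}\subseteq\E .
$$
This is an integral divisor of dimension $n+r$, because $F$ is irreducible. The zero section cuts it in $X$, which is contained in the smooth locus $Y^{sm}$.

\begin{cor}
\label{corext}
There is a Hodge class $\widetilde\lambda\in W_nH^n(Y^{sm})$ with $\widetilde\lambda|_X=\lambda$.
\end{cor}

\begin{proof}
The evaluation $U\times\PP\to\E$, $(s,x)\mapsto s(x)$, is a surjection of vector bundles over $\PP$, and so it is a bundle of affine spaces over $\E$. Let $\mathcal X$ be the preimage of $Y^{sm}$. It is smooth, it has the same cohomology as $Y^{sm}$, and it contains the total space of the family $(X_s)_{s\in U^\circ}$ as a dense open set. By Proposition \ref{propinv} and the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{De}, $\lambda$ comes from the cohomology of a smooth projective compactification of $\mathcal X$. Polarizable Hodge structures are semisimple, so it comes from a Hodge class. We restrict this class to $\mathcal X$.
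\end{proof}

\section{Fibrations in affine quadrics}
\label{sec6}
In this section we study the Hodge classes of $Y$ when $\Phi$ is at most quadratic in $u$. We use the lowest weight part of Borel--Moore homology, as in Jannsen's homological form of the Hodge conjecture \cite[\S7]{Ja}.

\begin{dfn}
For a variety $T$ put $L_i(T):=W_{-i}H_i^{BM}(T,\Q)$. We call an element of $L_{2j}(T)$, or of a quotient of it, \emph{algebraic} if it is a rational combination of classes of closed $j$-dimensional subvarieties.
\end{dfn}

We recall the standard properties of these groups. Each $L_i(T)$ is a polarizable pure Hodge structure, and it equals $W_{2m-i}H^{2m-i}(T)$ when $T$ is smooth of dimension $m$. The K\"unneth formula $L_*(T\times T')=L_*(T)\otimes L_*(T')$ holds. For $T'\subseteq T$ closed, the sequence
\begin{equation}
\label{eqloc}
L_i(T')\to L_i(T)\to L_i(T\setminus T')\to0
\end{equation}
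is exact. If $T$ is smooth of dimension at most $j+1$, then all Hodge classes of $L_{2j}(T)$ are algebraic, by the Lefschetz $(1,1)$ theorem on a smooth compactification.

\begin{lemma}
\label{lemquad}
Let $\rho\ge0$, $\epsilon\in\{0,1\}$ and $Q:=\{z_1^2+\cdots+z_\rho^2+\epsilon=0\}\subseteq\A^\rho$. Modulo the Gysin pull-back of $[\A^\rho]$, the space $L_*(Q)$ is zero if $\rho+\epsilon$ is odd. If $\rho+\epsilon$ is even, it is spanned by classes of affine subspaces of dimension $\frac{\rho-\epsilon}2$.
\end{lemma}

\begin{proof}
For $\rho\le2$ the set $Q$ is empty, a point, two points, two crossing lines or $\C^\times$, and the statement is immediate. Let $\rho\ge3$, and let $Q_m$ be the smooth projective quadric of dimension $m$. If $\epsilon=1$ then $Q=Q_{\rho-1}\setminus Q_{\rho-2}$. If $\epsilon=0$ then $Q$ is the complement of $Q_{\rho-2}$ in the projective cone over it. The homology of $Q_m$ is spanned by its linear sections and, for $m$ even, by its linear subspaces of dimension $\frac m2$. The homology of the cone is spanned by a point and the cones over these classes. In both cases the proper linear sections come from $Q_{\rho-2}$, and we conclude by \eqref{eqloc}.
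\end{proof}

\begin{prop}
\label{propquad}
Let $\Phi$ be as in \eqref{eqPhi}, of degree at most two in $u$. Suppose that $\frac{\partial\Phi}{\partial u_i}=P_i$ for $i\le r'$, where $0\le r'\le r$. Put
$$
Z':=X\cap\{P_1=\cdots=P_{r'}=0\},\qquad Z:=X\cap\{P_1=\cdots=P_r=0\}.
$$
If $\dim Z'+\dim Z\le n+2$, then every Hodge class of $W_nH^n(Y^{sm})$ is algebraic.
\end{prop}

\begin{proof}
Put $m:=\dim Y-k=k+r$. By \eqref{eqloc} the group $W_nH^n(Y^{sm})$ is a quotient of $L_{2m}(Y)$, so by semisimplicity it suffices to treat the Hodge classes of $L_{2m}(Y)$.

\smallskip
\noindent\emph{Step 1: localization.} For $T\subseteq\PP$ locally closed, let $\E_T$ and $Y_T$ be its preimages. Cap product with the class of $Y$ in $H^2_Y(\E)$ gives a Gysin map, and we define
$$
G(T):=\coker\big(L_{2m+2}(\E_T)\to L_{2m}(Y_T)\big).
$$
For $T=\PP$ the source is $H^{n}(\E)=\Q h^k$, which has algebraic image. So we must show that the Hodge classes of $G(\PP)$ are algebraic.

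The Gysin maps commute with proper push-forward and with restriction to open sets. Hence \eqref{eqloc} gives exact sequences of polarizable Hodge structures
$$
G(T')\to G(T)\to G(T\setminus T')\to0
$$
for $T'$ closed in $T$. They remain exact on Hodge classes, and algebraic classes of $G(T\setminus T')$ lift by taking closures. By Noetherian induction, it is enough to prove that every irreducible subvariety of $\PP$ has arbitrarily small dense open subsets $T$ for which the Hodge classes of $G(T)$ are algebraic.

\smallskip
\noindent\emph{Step 2: the group $G(T)$ for small $T$.} We take $T$ smooth and trivialize $\OO(1)$ on it. Over a finite extension of $\C(T)$ we can complete squares in $\Phi$. So after shrinking $T$ there is a finite \'etale cover $\widetilde T\to T$ over which, in suitable affine coordinates $z_1,\ldots,z_r$ on the fibres of $\E$ and up to a unit, $\Phi$ is one of
$$
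z_1^2+\cdots+z_\rho^2+z_r\quad(\rho<r),\qquad\qquad z_1^2+\cdots+z_\rho^2+\epsilon\quad(\epsilon\in\{0,1\}).
$$
Define $G(\widetilde T)$ by base change. The push-forward $G(\widetilde T)\to G(T)$ is onto and preserves algebraic classes, so we may work with $G(\widetilde T)$.

In the first case $Y_{\widetilde T}\simeq\widetilde T\times\A^{r-1}$ and $G(\widetilde T)=0$. In the second case $Y_{\widetilde T}=\widetilde T\times Q\times\A^{r-\rho}$, with $Q$ as in Lemma \ref{lemquad}. By that lemma and the K\"unneth formula, $G(\widetilde T)=0$ if $\rho+\epsilon$ is odd. If $\rho+\epsilon$ is even, then $G(\widetilde T)$ is a quotient of a sum of copies of $L_{2j}(\widetilde T)$, where
$$
j=m-(r-\rho)-\frac{\rho-\epsilon}2=k+\frac{\rho+\epsilon}2 .
$$
The maps from these copies are products with affine subspaces, so they preserve algebraic classes. It remains to check that $\dim T\le j+1$ in this last case.

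\smallskip
\noindent\emph{Step 3: the dimension of $T$.} Let $\Gamma\subseteq\E_T$ be the locus where all $\frac{\partial\Phi}{\partial u_i}$ vanish. It is given by $z_1=\cdots=z_\rho=0$, so it maps onto $T$ with fibres of dimension $r-\rho$. In particular $P_1,\ldots,P_{r'}$ vanish on $T$. Cutting the closure of $T$ with $X$ we obtain
\begin{equation}
\label{eqdim1}
\dim T\le\dim Z'+1 .
\end{equation}
Let $\widehat\Gamma$ be the closure of the preimage of $\Gamma$ in the affine space with coordinates $(x,u)$. It is a weighted cone of dimension $\dim T+r-\rho+1$, so it contains the origin. If $\epsilon=0$, then $\Phi$ vanishes on it. Thus $\widehat\Gamma\cap\{u=0,\ \Phi=0\}$ is cut out in $\widehat\Gamma$ by $r+\epsilon$ equations, and has dimension at least $\dim T+1-\rho-\epsilon$. On this set $F$ and all the $P_i$ vanish, so its dimension is at most $\dim Z+1$. Therefore
\begin{equation}
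\label{eqdim2}
\dim T\le\dim Z+\rho+\epsilon .
\end{equation}
The sum of \eqref{eqdim1} and \eqref{eqdim2} gives $2\dim T\le n+3+\rho+\epsilon=2j+3$, and so $\dim T\le j+1$.
\end{proof}

\section{Proof of the main theorems}
\label{sec7}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $P_1,\ldots,P_{r'}$ be a basis of $J^\lambda_a$ and let $P_{r'+1},\ldots,P_r$ be a basis of $J^\lambda_b$. Theorem \ref{thm4} gives a polynomial $\Phi$ adapted to $\lambda$. A product of three variables $u_i$ has weight at least $3(d-b)>d$, so $\Phi$ is at most quadratic in $u$. A product $u_iu_j$ with $i\le r'$ has weight at least $2d-a-b>d$, so $\frac{\partial\Phi}{\partial u_i}=P_i$ for $i\le r'$. Proposition \ref{propquad} therefore applies, with $Z'=Z_a$ and $Z=Z_b$.

Since $b<\frac{2d}3\le d-1$, Corollary \ref{corext} applies too. Thus $\lambda$ is the restriction of an algebraic class of the smooth variety $Y^{sm}$ to its smooth closed subvariety $X$. Hence $\lambda$ is algebraic.
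\end{proof}

\begin{proof}[Proof of Corollary \ref{corfour}]
If $J^\lambda_e\neq0$ with $e<\frac d2$, then $\dim Z_e\le3$ and we take $a=b=e$. Suppose now that $J^\lambda$ contains two coprime forms of degrees at most $b<\frac{2d}3$. The ring $S/\langle F\rangle$ is factorial, by the Grothendieck--Lefschetz theorem. So a prime divisor of $X$ has ideal $\langle F,G\rangle$, and every form of degree less than $d$ vanishing on it is a multiple of $G$. Hence $\dim Z_b\le2$, and we take $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the following known facts \cite{Dan,Kl,Vi22}. If $F=\sum_{i=1}^{k+1}g_if_i$ with $g_i,f_i$ forms of positive degrees, and $Z=\{g_1=\cdots=g_{k+1}=0\}$, then $V_{[Z]}$ is smooth and
\begin{equation}
\label{eqci}
J^{[Z]}=\langle g_1,f_1,\ldots,g_{k+1},f_{k+1}\rangle .
\end{equation}
They show that (ii) implies (i). Indeed, no $f_i$ can be a non-zero constant in (ii), since then $[Z]_\prim=0$.

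Assume (i), and let $P_1,\ldots,P_{n+2}$ generate $J^\lambda$. They form a regular sequence. The socle degree is $\sum(e_i-1)=\sigma$, and so
\begin{equation}
\label{eqsum}
\sum_ie_i=(k+1)d .
\end{equation}
Each $e_i$ is at most $d-1$, for otherwise $J(F)$ would lie in an ideal generated by $n+1$ forms of positive degree. The inequality $(n-2)(d-2)\ge6$ is equivalent to $d-1\le\mu$. Hence \eqref{star} holds, and Theorem \ref{thm4} and Proposition \ref{propq} apply. Taking determinants in \eqref{eqq} we get
$$
\det(\partial_lP_j)\equiv\det(M_{li})\cdot\det(q_{ij})\pmod{J^\lambda}.
$$
In characteristic zero the Jacobian determinant of an Artinian complete intersection generates its socle \cite{SS}. So $\det(q_{ij})\neq0$. By \eqref{eqsum} this determinant is homogeneous of degree $\sum(2e_i-d)=0$, and therefore it is a non-zero constant. We draw two consequences.

First, there is a permutation $\tau$ such that all $q_{i\tau(i)}$ are non-zero constants, that is, $e_i+e_{\tau(i)}=d$. Thus the number $t$ of generators of degree less than $\frac d2$ equals the number of those of degree greater than $\frac d2$. The other $2(k+1-t)$ generators have degree $\frac d2$.

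Second, put $\alpha_i:=\sum_lx_lM_{li}$, so that $d\cdot F=\sum\alpha_iP_i$ by Euler's relation. Multiplying \eqref{eqq} by $x_l$ and summing over $l$ we find
$$
\sum_i\alpha_iq_{ij}\equiv e_jP_j\equiv0\pmod{J^\lambda}.
$$
The matrix $(q_{ij})$ is invertible over $S$, so all $\alpha_i$ lie in $J^\lambda$. Hence
$$
F=\sum_{i,j}\beta_{ij}P_iP_j,\qquad\beta_{ij}\in S_{d-e_i-e_j}.
$$

The terms of this sum that involve no generator of degree less than $\frac d2$ make up a quadratic form, with constant coefficients, in the $2(k+1-t)$ generators of degree $\frac d2$. A complex quadratic form in $2(k+1-t)$ variables lies in the ideal of $k+1-t$ independent linear forms. Together with the $t$ generators of low degree, these give forms $g_1,\ldots,g_{k+1}\in J^\lambda$ such that $F=\sum g_if_i$ with $f_i\in J^\lambda$.

Let $Z:=\{g_1=\cdots=g_{k+1}=0\}$. It has dimension $k$, since the $g_i$ and $f_i$ have no common zero by the smoothness of $X$. By \eqref{eqci} we have $J^{[Z]}_\sigma\subseteq J^\lambda_\sigma$, and both are hyperplanes of $S_\sigma$. So the linear forms $\ell$ attached to $\lambda$ and to $[Z]$ are proportional. This means that for some $c\in\C$ the $(k,k)$ class $\lambda_\prim-c[Z]_\prim$ is orthogonal to $\Fil^k$, and so it is zero. Both primitive classes are rational and non-zero, whence $c\in\Q$.
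\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $P_1,\ldots,P_r$ be a basis of $J^\lambda_e$, and note that $e\le d-2$. The polynomial $\Phi=F+\sum u_iP_i$ is adapted to $\lambda$. In case (a) this follows from Theorem \ref{thm4}, because a product of two variables $u_i$ has weight greater than $d$. In case (b) it is Proposition \ref{proplin}. Let $\widetilde\lambda$ be the class given by Corollary \ref{corext}, and let $T\subseteq\PP$ be the open set where some $P_i$ is non-zero. The map $Y_T\to T$ is a bundle of affine spaces. So $Y_T\subseteq Y^{sm}$, and $W_nH^n(Y_T)=W_nH^n(T)$ is spanned by $h^k$. Hence $\widetilde\lambda=c\,h^k$ on $Y_T$ for some $c\in\Q$, and we restrict this equality to $X\cap Y_T=X\setminus Z_e$.
\end{proof}

\begin{rmk}
\label{rmkpf}
The hypotheses of Theorem \ref{mainthm} can hold when $J^\lambda$ is not a complete intersection and is zero in degrees $\le\frac d2$. Let $n=4$ and $d=6w+1$ with $w\ge1$. Let $F$ be the Pfaffian of a general skew $6\times6$ matrix whose first row and column have degree $2w+1$, and whose other entries have degree $2w$. The five $4\times4$ Pfaffians of the lower $5\times5$ block define a surface $Z\subseteq X$ of degree $40w^3$. This is not divisible by $d$, so $\lambda=[Z]$ has non-zero primitive part.

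The surface moves with the matrix, so by \eqref{eqtan} and duality all fifteen $4\times4$ Pfaffians lie in $J^\lambda$. They generate a Gorenstein ideal of socle degree $3d-6=\sigma$ \cite{JP}, which must then be $J^\lambda$. Consequently the Pfaffians of this shape fill $V_\lambda$, which is smooth, and \eqref{star} holds. The ideal starts in degree $4w>\frac d2$, and the hypothesis of Theorem \ref{mainthm} is met with $a=0$ and $b=4w$. Here $\dim V_\lambda\le 15\dim S_{2w+1}$, so the codimension of $V_\lambda$ is at least $(1-\frac{15}{243}+o(1))\dim S_d$.
\end{rmk}

\end{document}
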